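# A short proof of convergence of the Kähler–Ricci flow to an asymptotically conical shrinker, with a power rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Hallgren and Lavoyer proved that if a compact Kähler–Ricci flow is holomorphically approximated by an asymptotically conical shrinker, then it converges to that shrinker in a fixed holomorphic gauge, at the level of Kähler potentials, with a logarithmic rate. We give a short proof, which also improves the rate to a power. We work with the sup norm on parabolic cylinders that reach the singular time. There the maximum principle prevents concentration at the singularity and makes parabolic rescaling a compact operator on solutions of the linearized equation.

## 1. Introduction

### 1.1 Setting and statements

Write $dd^c=\sqrt{-1}\,\partial\bar\partial$ and $\Delta_\omega=\operatorname{tr}_\omega dd^c$. The Kähler–Ricci flow is $\partial_t\omega_t=-\operatorname{Ric}(\omega_t)$.

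**The shrinker.** Let $(N^n,J,g,f)$ be an *asymptotically conical (AC) shrinker*. This means a complete, connected, noncompact, non-flat gradient Kähler–Ricci soliton, $\operatorname{Ric}(\omega)+dd^cf=\omega$, with quadratic curvature decay. The field $X=\nabla f$ is real holomorphic and $JX$ is Killing. Let $\delta_\lambda$ be the flow of $X$ at time $\log\lambda$. The associated Kähler–Ricci flow is
$$\omega_t=|t|\,\delta_{1/\sqrt{|t|}}^*\,\omega,\qquad t<0 .$$

By [CDS, Theorem A], the Remmert reduction $q:N\to\mathcal C$ resolves a normal Kähler cone $(\mathcal C,g_{\mathcal C})$, with vertex $o$ and radius function $r$. It is biholomorphic off the compact connected analytic set $E=q^{-1}(o)$. Moreover,
$$X=r\partial_r,\qquad |\nabla_{\mathcal C}^k(g-g_{\mathcal C})|=O(r^{-2-k})\quad\text{as } r\to\infty. \tag{1}$$
We regard $r$ as a function on $N$ and put
$$\rho=\max\{r,\sqrt{|t|}\},\qquad B_R=\{r<R\}\subset N,\qquad P_R=\{\rho<R\}=B_R\times(-R^2,0).$$
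Norms and derivatives on $N$ at time $t$ are those of $g_t$.

**The flow.** Let $(M,\tilde\omega_t)_{t\in[-T,0)}$ be a compact Kähler–Ricci flow with singular time $0$. As in [CHL], let $\pi:M\to Y$ be a surjective holomorphic map with connected fibres onto a normal Kähler space $(Y,\omega_Y)$, with $\pi^*[\omega_Y]=[\tilde\omega_{-T}]-Tc_1(M)$. Such a map exists by [HX, Theorem 1.4].

Let $(\nu_t)$ be a conjugate heat flow based at the singular time. Thus the $\nu_t$ are probability measures with
$$\frac{d}{dt}\int\chi\,d\nu_t=-\int\Delta_{\tilde\omega_t}\chi\,d\nu_t\quad(\chi\in C^\infty(M)),\qquad \operatorname{Var}(\nu_t)=\iint d_{\tilde g_t}^2\,d\nu_t\,d\nu_t\to0 .$$
It determines the point $y_0=\hat\pi(\nu)=\lim_{t\to0}\pi(z_t)$. Here $z_t$ is any $H_{2n}$-centre, that is, $\int d_{\tilde g_t}^2(z_t,\cdot)\,d\nu_t\le H_{2n}|t|$ for a dimensional constant $H_{2n}$. We reprove in §5 that this limit exists.

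Holomorphic approximation by $N$, in the sense of [CHL], provides numbers $\tau_i\searrow0$ and holomorphic open embeddings $\psi_i:U_i\to M$, with $U_i$ exhausting $N$, such that
$$\omega^i_t:=\tau_i^{-1}\psi_i^*\tilde\omega_{\tau_it}\to\omega_t,\qquad \psi_i^*\nu_{-\tau_i}\to c\,e^{-f}\omega^n\quad(c>0) \tag{2}$$
locally smoothly on $N\times(-\infty,0)$ and on $N$, respectively.

**Theorem A.** *There is $\alpha>0$, depending only on the shrinker, with the following property. If (2) holds, then there exist*

- *neighbourhoods $\mathcal U\subset\{r<\frac14\}$ of $o$ and $\mathcal V$ of $y_0$,*
- *biholomorphisms $F:q^{-1}(\mathcal U)\to\pi^{-1}(\mathcal V)$ and $\hat F:\mathcal U\to\mathcal V$,*
- *a continuous function $\varphi$ on $q^{-1}(\mathcal U)\times[-T,0]$, smooth for $t<0$,*
- *a continuous function $\hat\varphi$ on $\mathcal U$, smooth off $o$,*

*such that, for all $k\ge0$:*

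1. *$\hat F(o)=y_0$, $F(E)=\pi^{-1}(y_0)$ and $\pi\circ F=\hat F\circ q$;*
2. *$F^*\tilde\omega_t=\omega_t+dd^c\varphi_t$ for $t\in[-T,0)$;*
3. *$q^*\hat\varphi=\varphi_0$, and $\hat F^*(\pi_*\tilde\omega_0)=\omega_{\mathcal C}+dd^c\hat\varphi$ on $\mathcal U\setminus\{o\}$, where $\tilde\omega_0$ is the limit current;*
4. *$|\nabla^k\varphi_t|\le C_k\,(r+\sqrt{|t|})^{2+\alpha-k}$ on $q^{-1}(\mathcal U)\times[-T,0)$;*
5. *$|\nabla_{\mathcal C}^k\hat\varphi|_{g_{\mathcal C}}\le C_k\,r^{2+\alpha-k}$ on $\mathcal U\setminus\{o\}$.*

We deduce this from a local statement about the equation
$$\partial_tu=\log\frac{(\omega_t+dd^cu)^n}{\omega_t^n},\qquad \omega_t+dd^cu>0. \tag{MA}$$
All solutions in this paper are smooth.

**Theorem B.** *There are positive constants $\alpha,\varepsilon_0,C_k$, depending only on the shrinker, with the following property. Let $u$ solve (MA) on $P_1$ with $|u|\le\varepsilon\le\varepsilon_0$. Then there are a biholomorphism $\zeta$ of $N$, with $r/2\le r\circ\zeta\le2r$, and a solution $w$ of (MA) on $P_{1/4}$, such that*
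$$\zeta^*(\omega_t+dd^cu)=\omega_t+dd^cw,\qquad |\nabla^kw|\le C_k\,\varepsilon\,\rho^{2+\alpha-k}\quad(k\ge0).$$

### 1.2 Previous results and what is new

Chen, Hallgren and Lavoyer [CHL, Theorem A] proved Theorem A for $t\ge-\min\{T,\frac14\}$, with $s^{2-k}|\log s|^{-1}$ in place of $s^{2+\alpha-k}$. Here $s=r+\sqrt{|t|}$ in item 4 and $s=r$ in item 5. They obtained a power rate only in the shrinking region $r^2\le c|t|\log(1/|t|)$. Since $s^\alpha\le C|\log s|^{-1}$ on $(0,\frac34]$, Theorem A contains their theorem. To my knowledge theirs is the only earlier proof.

For general Ricci flows, Li, Yan and Zhang [LYZ] proved uniqueness of AC tangent flows by a Łojasiewicz–Simon inequality. Their gauge is smooth, and their rate is a negative power of $\log(1/|t|)$.

The proof in [CHL] uses Gaussian $L^2$ norms on expanding domains. Its central step is a non-concentration estimate, which rests on two hypercontractivity theorems and on sharp conjugate heat kernel bounds. It also needs forward and backward pseudolocality and uniqueness for the Ricci flow, simple connectivity of shrinkers, growth estimates for eigenfunctions, and weighted estimates for a family of model metrics.

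The new results here are the power rate up to and including the singular time, and Theorem B, which assumes only that a local potential is small in $C^0$. The proof is simpler for three reasons.

- The singular set $E\times\{0\}$ lies in the top face of $P_R$, away from its parabolic boundary. So non-concentration follows from the maximum principle.
- For the same reason, rescaling is a compact operator on bounded solutions of the heat equation on $P_1$. This gives both the spectral gap and the polynomial growth of the slow modes.
- The iteration tracks a single number, $R^{-2}\sup_{P_R}|u|$.

Of the tools listed above we keep only forward pseudolocality, and we use it once. We add one Euclidean interior estimate, (W) below. No result of [CHL] is used.

Several ideas are borrowed. Improvement by compactness is the classical scheme of [Ca]. Removing neutral modes by automorphisms follows Chiu–Székelyhidi [CS] and [CHL]. The slow modes were identified in [CHL, §3]; we recover them from the weighted Bochner formula familiar from [Fu]. The exactness argument and the analysis of fibres in §5 are adapted from [CHL].

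### 1.3 Quoted results

Besides (1), Schauder estimates, and textbook functional and complex analysis, we use the following.

**(W) Small solutions are regular** ([Wa, Theorem 1.1], the parabolic form of [Sa]). Let $Q_s=\{|x|<s\}\times(-s^2,0]\subset\mathbb R^m\times\mathbb R$. Let $G(A,x,t)$ be nondecreasing in the symmetric matrix $A$, with $G(0,x,t)=0$. Suppose that $G$ is bounded in $C^2$ and uniformly elliptic on $\{|A|\le2\delta\}\times Q_1$. There are $\mu,C>0$, depending only on $m$, $\delta$ and these bounds, with the following property. If $\partial_tu=G(D^2u,x,t)$ and $|u|\le\mu$ on $Q_1$, then $|D^2u|\le\delta$ and $\|u\|_{C^{2,1/2}}\le C$ on $Q_{1/2}$, in the parabolic Hölder norm.

**(P) Pseudolocality** ([Pe, §10], in the form of [Lu]). For each $n$ and $\kappa>0$ there is $\gamma\in(0,1)$ with the following property. Consider a compact Kähler–Ricci flow on $[t_0,0)$, with $|t_0|\le(\gamma s)^2$. Suppose that at time $t_0$ we have $|\mathrm{Rm}|\le s^{-2}$ on $B(x,s)$ and $\operatorname{Vol}B(x,s)\ge\kappa s^{2n}$. Then $|\mathrm{Rm}|(x,t)\le(\gamma s)^{-2}$ for all $t\in[t_0,0)$.

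**(G) Grauert's finiteness theorem** [Gr]. A relatively compact, strictly pseudoconvex domain $B$ in a complex manifold has $\dim H^{0,1}(B)<\infty$.

**(S)** A complete non-flat gradient shrinker has positive scalar curvature [Ch, PRS].

## 2. Scaling, the maximum principle and interior estimates

In §§2–4, constants depend only on the shrinker and on the number of derivatives. The linearization of (MA) at $0$ is
$$\partial_tv=\Delta_{\omega_t}v. \tag{H}$$

Let $D_\lambda(x,t)=(\delta_\lambda x,\lambda^2t)$. Then $\rho\circ D_\lambda=\lambda\rho$ and $\delta_\lambda^*\omega_{\lambda^2t}=\lambda^2\omega_t$. Hence $u\mapsto\lambda^{-2}u\circ D_\lambda$ preserves both (MA) and (H). We call $v$ *homogeneous of degree $d$* if $v\circ D_\lambda=\lambda^dv$ for all $\lambda>0$.

By (1) and scaling, $g_t$ extends smoothly to $(N\setminus E)\times\{0\}$, with $g_0=g_{\mathcal C}$. In particular it is smooth on the compact closure of every shell $\{a\le\rho\le b\}$ with $a>0$.

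A solution of (MA) also solves the linear parabolic equation
$$\partial_tu=a^{j\bar k}u_{j\bar k},\qquad (a^{j\bar k})=\int_0^1\big((g_t)_{j\bar k}+s\,u_{j\bar k}\big)^{-1}ds. \tag{3}$$
The parabolic boundary of $P_R$ is $\{\rho=R\}$. Apply the maximum principle on $\overline{B}_R\times[-R^2,t']$ and let $t'\nearrow0$. For every real solution of (MA) or (H) on $\{\rho\le R\}$ we get
$$\inf_{\{\rho=R\}}u\ \le\ u\ \le\ \sup_{\{\rho=R\}}u\qquad\text{on }P_R. \tag{4}$$

**Lemma 1.** *There is $\eta>0$ with the following property. On $P_{2R}$, let $u$ solve (H), or solve (MA) with $|u|\le\eta R^2$. Then*
$$|\nabla^k\partial_t^lu|\le C_{k,l}\,R^{-k-2l}\sup_{P_{2R}}|u|\qquad\text{on }\{\rho=R\}.$$

*Proof.* Scale to $R=1$. Each point of $\{\rho=1\}$ is the top centre of a backward cylinder of fixed size, which lies in $\{\frac12<\rho<2\}$ and in one of finitely many holomorphic charts. On these cylinders $g_t$ is uniformly positive and has uniformly bounded derivatives. For (H) the claim is therefore the interior Schauder estimate.

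For (MA), the operator $\log\det((g_t)_{j\bar k}+u_{j\bar k})-\log\det (g_t)_{j\bar k}$ is smooth and uniformly elliptic near $D^2u=0$. Truncating it below by a very negative constant extends it monotonically to all Hessians. This affects neither the given solution nor the constants in (W).

For small $\eta$, (W) shows that $dd^cu$ is small and bounds $u$ in $C^{2,1/2}$. Differentiating (MA) and applying Schauder estimates bounds all derivatives of $u$ on smaller cylinders. So (3) is uniformly parabolic there, with coefficients bounded in every $C^k$. The Schauder estimate for (3) gives the claim. ∎

## 3. The heat equation

Let $\mathcal H$ be the space of real solutions $h$ of (H) on $N\times(-\infty,0)$ such that

- $h$ is homogeneous of degree $2$, and $\|h\|:=\sup\rho^{-2}|h|<\infty$;
- the vector field $V_h=\frac12\nabla^{g_t}h_t$ is real holomorphic and independent of $t$.

By homogeneity, $V_h$ is invariant under the dilations $\delta_\lambda$.

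**Proposition 2.** *There are $\beta,A>0$ with the following property. For every real solution $v$ of (H) on $P_1$ with $|v|\le1$, there are $h\in\mathcal H$ and a time-independent pluriharmonic function $p$ on $N$ such that*
$$\|h\|\le A,\qquad |p|\le A(1+r)^2,\qquad |v-p-h|\le A\rho^{2+\beta}\ \text{ on }P_1 .$$

*Proof.* **Step 1: rescaling is compact.** Let $\mathcal B$ be the Banach space of bounded complex solutions of (H) on $P_1$, with the sup norm. For $\lambda\le1$ put $K_\lambda v=v\circ D_\lambda$, and let $K=K_{1/2}$.

By Lemma 1, a bounded sequence in $\mathcal B$ has a subsequence that converges uniformly on $\{\rho=\frac12\}$. By (4), applied to differences, it converges uniformly on $P_{1/2}$. Thus $K$ is compact.

The Riesz–Schauder theorem gives a splitting $\mathcal B=\mathcal B_0\oplus\mathcal B_1$ into closed invariant subspaces. Here $\mathcal B_0$ is the finite-dimensional sum of the generalized eigenspaces for eigenvalues of modulus at least $\frac14$. The spectral radius of $K$ on $\mathcal B_1$ is less than $2^{-2-\beta}$ for some $\beta>0$. For $v\in\mathcal B_1$ it follows that
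$$\sup_{P_{2^{-m}}}|v|=\|K^mv\|_\infty\le C\,2^{-m(2+\beta)}\|v\|_\infty ,$$
that is, $|v|\le C\rho^{2+\beta}\|v\|_\infty$. It remains to identify $\mathcal B_0$.

**Step 2: a basis of $\mathcal B_0$.** The operators $K_\lambda$ and the flow of $JX$ act on $\mathcal B$ and commute with $K$, so they preserve $\mathcal B_0$. Since $\dim\mathcal B_0<\infty$, so do their commuting generators $Z=X+2t\partial_t$ and $JX$, and $K_\lambda=\lambda^Z$ on $\mathcal B_0$.

The formula $v=(\lambda^{-Z}v)\circ D_\lambda$ extends each $v\in\mathcal B_0$ to $P_{1/\lambda}$. So $v$ extends to a solution on $N\times(-\infty,0)$ of polynomial growth in $\rho$. By Lemma 1, all derivatives of $v(\cdot,-1)$ grow polynomially. Also $Xf=|X|^2$ and (1) give $f\sim r^2/2$. Hence we may integrate by parts freely in
$$\langle v,w\rangle=\int_{N\times\{-1\}}v\,\bar w\,e^{-f}\omega^n ,$$
and in the corresponding product of tensors.

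Put $L=\frac12(Z+\sqrt{-1}JX)$ and $\bar L=\frac12(Z-\sqrt{-1}JX)$. By (H), on the slice $t=-1$ they act as the operator
$$Lv=-g^{j\bar k}\,(v_{j\bar k}-f_jv_{\bar k})$$
and its conjugate. In particular, if $v\in\mathcal B_0$ vanishes on this slice, then so does every $Z^mv$. The same then holds for every $v\circ D_\lambda=\lambda^Zv$, so $v=0$. Thus $\langle\cdot,\cdot\rangle$ is an inner product on $\mathcal B_0$.

We have $\langle Lv,w\rangle=\langle\bar\partial v,\bar\partial w\rangle$ and $\langle\bar Lv,w\rangle=\langle\partial v,\partial w\rangle$. So $L$ and $\bar L$ are commuting nonnegative Hermitian operators, and $\mathcal B_0$ has a basis of functions with
$$Lv=av,\qquad \bar Lv=bv,\qquad a,b\ge0 .$$
Such a $v$ is homogeneous of degree $a+b$. Since $Kv=2^{-a-b}v$, we have $a+b\le2$.

**Step 3: the Bochner formula.** At $t=-1$, commuting derivatives and using $R_{j\bar l}+f_{j\bar l}=g_{j\bar l}$ gives
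$$\nabla_{\bar l}Lv=-g^{j\bar k}(\nabla_j-f_j)\nabla_{\bar k}\nabla_{\bar l}v+\nabla_{\bar l}v .$$
Pair this with $\bar\partial v$, and argue likewise for $\bar L$. In the weighted $L^2$ norms,
$$(a-1)\|\bar\partial v\|^2=\|\nabla^{0,1}\bar\partial v\|^2,\qquad (b-1)\|\partial v\|^2=\|\nabla^{1,0}\partial v\|^2. \tag{5}$$

Suppose that $a<1$ or $b<1$. Then $v$ is holomorphic or antiholomorphic at $t=-1$, and by homogeneity at all times. By (H) it is independent of $t$. Its degree lies in $[0,2]$, so $|v|\le C(1+r)^2$.

Otherwise $a=b=1$. Then $v$ has degree $2$ and $(JX)v=0$. Let $h$ be its real or imaginary part. By (5), $V=\frac12\nabla^gh_{-1}$ is real holomorphic. Since the Killing field $JX$ annihilates $h$, we have $J[V,X]=[V,JX]=0$. So $V$ is dilation invariant, and homogeneity gives $\frac12\nabla^{g_t}h_t=V$ for all $t$. Hence $h\in\mathcal H$.

To finish, split the given $v$ according to $\mathcal B_0\oplus\mathcal B_1$, expand its first component in this basis, and take real parts. ∎

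## 4. Proof of Theorem B

Subtracting a time-independent pluriharmonic function from $u$ changes neither (MA) nor the metric. Elements of $\mathcal H$ are removed by automorphisms, as follows.

**Lemma 3.** *Let $h\in\mathcal H$ with $\|h\|\le1$. The flow $\xi_s$ of $-V_h$ is complete and commutes with dilations. For $|s|\le1$,*
$$e^{-C\|h\|}r\le\xi_s^*r\le e^{C\|h\|}r,\qquad e^{-C\|h\|}g\le\xi_s^*g\le e^{C\|h\|}g. \tag{6}$$
*If $u$ solves (MA), then so does*
$$u^h:=\xi_1^*u-\int_0^1\xi_s^*h\,ds$$
*on the preimage of the domain of $u$. Moreover,*
$$\omega_t+dd^cu^h=\xi_1^*(\omega_t+dd^cu),\qquad |u^h-\xi_1^*(u-h)|\le C\|h\|^2\rho^2. \tag{7}$$

*Proof.* Lemma 1 gives $|\nabla^kh|\le C_k\|h\|\rho^{2-k}$. At $t=-1$ this shows that $V_h$ grows at most linearly, so it is complete. It also gives $|\mathcal L_{V_h}g|\le C\|h\|$. Letting $t\to0$ gives $|V_h|_{g_{\mathcal C}}\le C\|h\|r$, so $|V_h\log r|\le C\|h\|$ off $E$. Hence the flow preserves $N\setminus E$ and $E$, and (6) holds.

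Since $\mathcal L_{V_h}\omega_t=dd^ch$ and $h$ solves (H),
$$\frac{d}{ds}\xi_s^*\omega_t=-dd^c\xi_s^*h,\qquad \frac{d}{ds}\log\frac{\xi_s^*\omega_t^n}{\omega_t^n}=-\partial_t\,\xi_s^*h .$$
Integrating over $s\in[0,1]$ gives the identity in (7) and shows that $u^h$ solves (MA). Finally,
$$u^h-\xi_1^*(u-h)=\int_0^1(\xi_1^*h-\xi_s^*h)\,ds,\qquad \Big|\frac{d}{ds}\xi_s^*h\Big|=\tfrac12\,\xi_s^*|\nabla h|^2\le C\|h\|^2\rho^2,$$
which gives the inequality in (7). ∎

Fix any $\alpha\in(0,\beta)$. Then fix $\theta\in(0,\frac14)$ such that $A(4\theta)^{2+\beta}<\theta^{2+\alpha}$.

**Lemma 4.** *There is $\bar\varepsilon>0$ with the following property. Let $u$ solve (MA) on $P_R$ with $|u|\le\varepsilon R^2$, where $0<\varepsilon\le\bar\varepsilon$. Then there are $h\in\mathcal H$ and a pluriharmonic function $p$ on $N$ such that*
$$\|h\|\le4A\varepsilon,\qquad |p|\le4A\varepsilon(R+r)^2,$$
*and $(u-p)^h$ is defined on $P_{\theta R}$ and satisfies $|(u-p)^h|\le\theta^\alpha\varepsilon\,(\theta R)^2$ there.*

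*Proof.* The statement is scale invariant, so let $R=2$. Suppose it fails for solutions $u_i$ with $\varepsilon_i\to0$. Put $v_i=u_i/\varepsilon_i$, so that $|v_i|\le4$.

By Lemma 1, a subsequence converges to some $v$, uniformly with all derivatives on each shell $\{a\le\rho\le1\}$ with $a>0$. On each shell $\partial_tv_i=\Delta_{\omega_t}v_i+O(\varepsilon_i)$, so $v$ solves (H) on $P_1$. Proposition 2 gives $h$ and $p$ with
$$\|h\|\le4A,\qquad |p|\le4A(1+r)^2,\qquad |v-p-h|\le4A\rho^{2+\beta}.$$

We claim that $v_i\to v$ uniformly on all of $P_1$. By (4), applied to $u_i$,
$$\limsup_{i\to\infty}\ \sup_{P_a}|v_i-v|\ \le\ \operatorname*{osc}_{\{\rho\le a\}}v .$$
The right side tends to $0$ with $a$. Indeed $v=p+O(\rho^2)$, and the pluriharmonic function $p$ is constant on the compact connected analytic set $E$. This proves the claim.

For large $i$, by (6), the time-one map associated with $\varepsilon_ih$ sends $P_{2\theta}$ into $P_{4\theta}$. By (7),
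$$\sup_{P_{2\theta}}\big|(u_i-\varepsilon_ip)^{\varepsilon_ih}\big|\le\varepsilon_i\sup_{P_{4\theta}}|v_i-p-h|+C\varepsilon_i^2\le\varepsilon_i\big(4A(4\theta)^{2+\beta}+o(1)\big).$$
For large $i$ this is less than $\theta^\alpha\varepsilon_i(2\theta)^2$. So $\varepsilon_ih$ and $\varepsilon_ip$ satisfy the conclusion, a contradiction. ∎

*Proof of Theorem B.* We may assume $\varepsilon>0$. Put $R_j=\theta^j$, $\epsilon_j=\theta^{j\alpha}\varepsilon$ and $u_0=u$. Lemma 4 gives, inductively, solutions
$$u_{j+1}=(u_j-p_j)^{h_j},\qquad\text{with}\qquad |u_j|\le\epsilon_jR_j^2\ \text{ on }P_{R_j}.$$
Let $\zeta_j$ be the time-one flow of $-V_{h_j}$. Put $\zeta_{j,m}=\zeta_j\circ\dots\circ\zeta_{m-1}$, with $\zeta_{m,m}=\mathrm{id}$. We have $\sum_j\|h_j\|\le C\varepsilon$. So for small $\varepsilon_0$, (6) shows that every $\zeta_{j,m}$ changes $r$ and $g$ by a factor of at most $2$. In particular every $u_m$ is defined on $P_{1/2}$, where
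$$\omega_t+dd^cu_m=\zeta_{0,m}^*(\omega_t+dd^cu). \tag{8}$$

By the bounds on $p_l$ and $h_l$, we can write $u_{l+1}=\zeta_l^*u_l+e_l$, with $|e_l|\le C\epsilon_l(R_l+\rho)^2$ everywhere. Hence for $j\le m$, on $P_{R_j/2}$,
$$|u_m|=\Big|\zeta_{j,m}^*u_j+\sum_{l=j}^{m-1}\zeta_{l+1,m}^*e_l\Big|\le CR_j^2\sum_{l\ge j}\epsilon_l\le C\varepsilon R_j^{2+\alpha}.$$
Given $R\in[R_m,\frac14]$, take the largest $j$ with $R_j\ge4R$. This gives $|u_m|\le C\varepsilon R^{2+\alpha}$ on $P_{2R}$. For small $\varepsilon_0$, Lemma 1 applies and yields
$$|\nabla^k\partial_t^lu_m|\le C_{k,l}\,\varepsilon\,\rho^{2+\alpha-k-2l}\qquad\text{on }\{R_m\le\rho\le\tfrac14\}.$$

So a subsequence of $u_m$ converges locally smoothly on $P_{1/4}$ to a function $w$ with the stated bounds. For small $\varepsilon_0$ these bounds give
$$\tfrac12\omega_t\le\omega_t+dd^cw\le2\omega_t, \tag{9}$$
and $w$ solves (MA).

The maps $\zeta_{0,m}$ and their inverses are holomorphic, are uniformly Lipschitz, and preserve the compact set $E$. A further subsequence therefore converges locally smoothly to a biholomorphism $\zeta$ with $r/2\le r\circ\zeta\le2r$. Passing to the limit in (8) completes the proof. ∎

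## 5. Proof of Theorem A

Steps 1–3 verify the hypothesis of Theorem B for the rescaled flows. Steps 4 and 5 translate its conclusion back to $M$ and $Y$. Constants may now depend on the flow.

### Step 1. The Schwarz lemma and the point $y_0$

Put $\Theta=\pi^*\omega_Y$. We recall the standard proof (cf. [SW]) that
$$\Theta\le C\tilde\omega_t. \tag{10}$$
Choose a volume form $\Omega$ on $M$ with $T\operatorname{Ric}(\Omega)=\tilde\omega_{-T}-\Theta$. Then
$$\tilde\omega_t=\hat\omega_t+dd^c\phi,\qquad \hat\omega_t=\Theta+|t|\operatorname{Ric}(\Omega)=\tfrac{|t|}{T}\tilde\omega_{-T}+\big(1-\tfrac{|t|}{T}\big)\Theta, \tag{11}$$
where $\partial_t\phi=\log(\tilde\omega_t^n/\Omega)$ and $\phi_{-T}=0$. We have $c|t|^n\Omega\le\hat\omega_t^n\le C\Omega$, and $\log|t|$ is integrable. So $\phi$ is bounded, by the maximum principle.

Let $Q=\operatorname{tr}_{\tilde\omega_t}\Theta$ and $\Box=\partial_t-\Delta_{\tilde\omega_t}$. The parabolic Schwarz computation, carried out in finitely many local embeddings of $Y$, gives $\Box\log Q\le CQ$ where $Q>0$. Also $\hat\omega_t\ge c\Theta$, so the arithmetic–geometric mean inequality gives
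$$\Box\phi=\log(\tilde\omega_t^n/\Omega)-n+\operatorname{tr}_{\tilde\omega_t}\hat\omega_t\ \ge\ cQ+n\log|t|-C .$$
For large $\Lambda$, therefore, $\Box(\log Q-\Lambda\phi)$ is bounded above by an integrable function of $t$. The maximum principle gives (10).

Let $\chi$ be a smooth function on $Y$. By (10), $\chi\circ\pi$ has gradient and Laplacian bounded uniformly in $t$. Hence $\int\chi\circ\pi\,d\nu_t$ is Lipschitz in $t$, and $\pi_*\nu_t$ has a weak limit as $t\to0$. The variance of $\chi$ under $\pi_*\nu_t$ is at most $C\operatorname{Var}(\nu_t)$, which tends to $0$. So the limit is the Dirac mass at a point $y_0$. Together with (10), this shows:

$(*)$ If $t_i\nearrow0$, $\operatorname{diam}_{\tilde g_{t_i}}A_i\to0$ and $\liminf\nu_{t_i}(A_i)>0$, then the sets $\pi(A_i)$ converge to $y_0$.

By Chebyshev's inequality, $(*)$ applies to the balls of radius $\sqrt{2H_{2n}|t|}$ about the centres $z_t$. So $y_0=\hat\pi(\nu)$. By (2), it also applies to $A_i=\psi_i(B_2)$ with $t_i=-\tau_i$.

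Fix a neighbourhood $W$ of $y_0$ that embeds in some $\mathbb C^m$ and on which $\omega_Y$ has a smooth potential. From now on $i$ is so large that $\pi\psi_i(B_2)\subset W$ and $\tau_i<\min\{1,T\}$.

### Step 2. Small potentials at time $-1$

On $B_2$ the form $\psi_i^*\Theta$ is $dd^c$-exact. By (11), so is $\omega^i_{-1}-\operatorname{Ric}(\psi_i^*\Omega)$. Since $\omega=\operatorname{Ric}(e^{-f}\omega^n)$, the form $\omega^i_{-1}-\omega$ is $dd^c$-exact on $B_2$.

Consider $dd^c$ as a map from $C^\infty(B_2,\mathbb R)$ to the Fréchet space of closed real $(1,1)$-forms on $B_2$. A $d$-exact real $(1,1)$-form can be written as $d(\sigma+\bar\sigma)$, with $\sigma$ a $\bar\partial$-closed $(0,1)$-form. It is $dd^c$-exact if $\sigma$ is $\bar\partial$-exact.

The domain $B_2$ is relatively compact, with smooth strictly pseudoconvex boundary. So $H^2(B_2,\mathbb R)$ is finite-dimensional, and by (G) so is $H^{0,1}(B_2)$. Thus the range of $dd^c$ has finite codimension. By the open mapping theorem, the range is closed and $dd^c$ is open onto it. Since $\omega^i_{-1}-\omega\to0$, we can choose $\phi_i$ with
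$$\omega^i_{-1}=\omega+dd^c\phi_i,\qquad \phi_i\to0\ \text{ in }C^\infty_{\rm loc}(B_2).$$

On $B_2\times[-1,0)$ define
$$u_i(\cdot,t)=\phi_i+\int_{-1}^t\log\frac{(\omega^i_s)^n}{\omega_s^n}\,ds .$$
Both $\omega^i_t$ and $\omega_t$ are Kähler–Ricci flows, so $\omega^i_t=\omega_t+dd^cu_i$ and $u_i$ solves (MA). By (2), $u_i\to0$ locally smoothly on $B_2\times[-1,0)$.

### Step 3. Smallness up to the singular time

The metrics $g_t$ are smooth near $\{r=1\}\times[-1,0]$. So there are $s\in(0,1)$ and $\kappa>0$ such that, for every $(x,t)$ in this set,
$$|\mathrm{Rm}(g_t)|\le\tfrac12s^{-2}\ \text{ on }B_{g_t}(x,2s),\qquad \operatorname{Vol}B_{g_t}(x,s/2)\ge2\kappa s^{2n}.$$
Put $t_0=-(\gamma s)^2$. By (2), for large $i$, (P) applies at time $t_0$ to the compact flow $\tau_i^{-1}\tilde\omega_{\tau_it}$, at every point of $\psi_i(\{r=1\})$. Writing $S$ for scalar curvature, we obtain
$$|\partial_t^2u_i|=|S(\omega_t)-S(\omega^i_t)|\le C\qquad\text{on }\{r=1\}\times[t_0,0).$$

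So on $\{r=1\}\times[-1,0)$ the $u_i$ are uniformly Lipschitz in $t$, and hence tend to $0$ uniformly. They also tend to $0$ uniformly on $\overline B_1\times\{-1\}$. By (4),
$$\sup_{P_1}|u_i|\to0 .$$

### Step 4. The gauge and the estimates

For each large $i$, Theorem B applied to $u_i$ gives $\zeta$ and $w$. Put $\lambda=\sqrt{\tau_i}$, $a=\lambda/8$ and $\mathcal U=\{r<a\}\subset\mathcal C$. Define
$$F=\psi_i\circ\zeta\circ\delta_{1/\lambda}\ \text{ on }B_{2a},\qquad \varphi=\lambda^2\,w\circ D_{1/\lambda}\ \text{ on }P_{2a}.$$
By scaling, items 2 and 4 hold on $P_{2a}$.

Extend $\varphi$ to $B_{2a}\times[-T,0)$ by integrating $\partial_t\varphi=\log(F^*\tilde\omega_t^n/\omega_t^n)$. Item 2 persists, because both sides have the same time derivative. Item 4 holds on the compact set $\overline B_a\times[-T,-a^2]$ after enlarging $C_k$. Now restrict to $B_a=q^{-1}(\mathcal U)$.

By (9), $\partial_t\varphi$ is bounded, so $\varphi$ extends continuously to $t=0$. By item 4, $\varphi_0$ vanishes on $E$, and $\varphi_t\to\varphi_0$ locally smoothly off $E$. Thus $\varphi_0=q^*\hat\varphi$ for a continuous function $\hat\varphi$ satisfying item 5, and
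$$F^*\tilde\omega_0=q^*(\omega_{\mathcal C}+dd^c\hat\varphi)\qquad\text{on }B_a\setminus E. \tag{12}$$

### Step 5. Descent to $Y$

The set $F(E)=\psi_i(E)$ is compact, connected and analytic, and $\pi$ maps it into $W\subset\mathbb C^m$. Its image is therefore a single point $y_i$. By $(*)$, $y_i\to y_0$.

Let $x\in B_a\setminus E$. Suppose that an irreducible component $\Gamma$ of a fibre of $\pi$, of dimension $d>0$, passes through $F(x)$. By (11),
$$\int_\Gamma\tilde\omega_t^d\to\int_\Gamma\Theta^d=0 .$$
But by (9), near $F(x)$ the forms $\tilde\omega_t$ stay above a fixed Kähler form as $t\to0$. This is a contradiction. Since the fibres are connected, the fibre through $F(x)$ is $\{F(x)\}$.

It follows that $\pi^{-1}(y_i)\cap F(B_a)=F(E)$. This set is open and closed in $\pi^{-1}(y_i)$, so it is the whole fibre. Hence $F(B_a)=\pi^{-1}(\mathcal V)$, where $\mathcal V=Y\setminus\pi(M\setminus F(B_a))$ is open.

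The proper surjections $q:B_a\to\mathcal U$ and $\pi\circ F:B_a\to\mathcal V$ have the same fibres. They therefore induce a homeomorphism $\hat F:\mathcal U\to\mathcal V$ with $\hat F\circ q=\pi\circ F$ and $\hat F(o)=y_i$. It is holomorphic off $o$. Since $\mathcal C$ and $Y$ are normal, it is a biholomorphism. With (12), this gives item 3. It also gives item 1, once we know that $y_i=y_0$ for large $i$.

To see this, note first that $E$ is not a point. Suppose $E=\{x_0\}$. In holomorphic coordinates near $x_0$, the function $\ell=\log\det(g_t)_{j\bar k}$ satisfies $\partial_t\ell=-S(\omega_t)=\Delta_{\omega_t}\ell$. By (4) it is bounded on a small cylinder $P_R$. But the dilations fix $x_0$, so $\partial_t\ell(x_0,t)=-S(\omega)(x_0)/|t|$. This forces $S(\omega)(x_0)=0$, contrary to (S).

The points of $M$ that are not isolated in their $\pi$-fibre form a compact analytic set, which has finitely many connected components. By what we have shown, $\psi_i(E)=\pi^{-1}(y_i)$ is one of these components for every large $i$. So the $y_i$ take only finitely many values. Since $y_i\to y_0$, we have $y_i=y_0$ for all large $i$. Fixing one such $i$ completes the proof of Theorem A. ∎
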